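# Classification of slow-fast systems near cusp, $A_k$ and folded singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify real analytic slow-fast systems with one fast variable near a cusp, near every higher $A_k$ point, and near folded saddles, nodes and foci. The classification concerns the full system, under changes of coordinates and time of any prescribed finite differentiability up to $\varepsilon=0$. An $A_k$ system is equivalent, with no remainder, to its principal part plus a drift that is polynomial in the fast variable. The coefficients form a $(k-1)\times(k-1)$ matrix of Gevrey series, and this matrix is a complete invariant. In particular the principal part is not a formal normal form, contrary to a statement in the literature.

**Contents.** 1. Introduction. 2. Preliminaries of slow-fast systems. 3. Classification near a singular point. A. Banach algebras of Gevrey series. B. Exponentially small and flat perturbations.

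## 1. Introduction

In this paper a *slow-fast system* (SFS) is the germ at the origin of a smooth vector field
$$X=\varepsilon f(x,z,\varepsilon)\cdot\partial_x+g(x,z,\varepsilon)\,\partial_z,\qquad x\in\mathbb R^m,\quad z\in\mathbb R,\quad \varepsilon\ge0 .$$
We write $\partial_j=\partial/\partial x_j$ and call $f$ the *drift*. The slow manifold is $S=\{g(x,z,0)=0\}$.

At points of $S$ where $\partial_zg\neq0$ and $f\ne0$, the only local models are $\varepsilon\partial_1\pm z\partial_z$, see [10, Proposition 2.2]. We ask what replaces them when $\partial_zg=0$.

**Definition 1.1.** Two systems $X,\tilde X$ are *$\mathcal C^\ell$-equivalent* if there are germs on $\{\varepsilon\ge 0\}$ of a $\mathcal C^\ell$ diffeomorphism $\Phi=(\Phi^x,\Phi^z,\varepsilon)$ fixing the origin, and of a $\mathcal C^\ell$ function $\rho$ with $\rho(0)>0$, such that
$$D\Phi\,X=\rho\;\tilde X\circ\Phi. \tag{1.1}$$
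They are *formally equivalent* if (1.1) holds with formal power series $\Phi,\rho$.

Our main example is the class of $A_k$ slow-fast systems of Jardón-Kojakhmetov, Broer and Roussarie [10]. Put
$$P=z^k+\sum_{j=1}^{k-1}x_jz^{j-1},\qquad k\ge2 .$$
An *$A_k$-SFS* has $m=k-1$, $g(x,z,0)=-P$ and $f_1(0)=1$. Its *principal part* is $\varepsilon\partial_1-P\partial_z$. The cusp is the case $k=3$.

### 1.1. Motivation

Takens [16] classified topologically the singular limits of generic systems with two slow variables. The programme that grew from his work is described in [11]. The smooth classification of the slow direction fields is due to Arnold and Davydov [1, 6]. Davydov found functional moduli at the cusp. These classifications concern $\varepsilon=0$.

For the full system one usually works with a principal part and an unspecified remainder, as in [3] for folded singularities and in [4] for the cusp. With one slow variable more is known: an analytic system can be put in Liénard form, either up to an exponentially small error [7] or exactly [8, 15]. These forms do not decide when two systems are equivalent. Two classical prototypes are Kostov's normal form for vector fields on a line with frozen parameters [13], and the reduction of a linear turning point to the Airy equation [17]. To our knowledge, no complete invariants have been given at a cusp or at a folded singularity.

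A simple answer was proposed in [9] and is quoted as Theorem 2.1 of [10]. It says that every $A_k$-SFS is formally conjugate to its principal part, and it is the first step in the analysis of the cusp transition in [10]. This statement is false, see Proposition 2.1. Here we determine the equivalence classes.

### 1.2. Statement

**Classification of $A_k$ systems** (see Theorem 3.1). *For every $\ell$, an analytic $A_k$-SFS is $\mathcal C^\ell$-equivalent to*
$$\varepsilon\partial_1-P\partial_z+\varepsilon\sum_{i,j=1}^{k-1}M_{ji}(x,\varepsilon)\,z^i\,\partial_j ,$$
*where $M$ is analytic in $x$ and Gevrey in $\varepsilon$. Two such systems are $\mathcal C^\ell$-equivalent for all $\ell$ if and only if their matrices have the same Taylor series.*

Thus the cusp has four functional moduli:
$$x_1'=\varepsilon(1+M_{11}z+M_{12}z^2),\quad x_2'=\varepsilon(M_{21}z+M_{22}z^2),\quad z'=-(z^3+x_2z+x_1).$$
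The same theorem classifies folded saddles, nodes and foci with two slow variables. Their normal form is
$$x_1'=\varepsilon\big(\pm z+x_2+x_1A_1(x,\varepsilon)\big),\quad x_2'=\varepsilon B(x,\varepsilon),\quad z'=-(z^2+x_1),$$
with $B(0)\neq0$. The sign and the Taylor series of $A_1$ and $B$ are complete invariants.

At an arbitrary point of finite multiplicity with non-zero drift we still obtain an exact polynomial form, without uniqueness (Theorem 3.2).

### 1.3. Idea of the proof

The proof has three steps.

1. We write the conjugacy equation so that all derivatives transverse to $\partial_1$ either carry a factor $\varepsilon$ or are absorbed into the unknown modulus. The linearized problem then reduces to a division and to ordinary differential equations in $x_1$.
2. We solve the equation by the implicit function theorem in an algebra of Gevrey series. This leaves an error of size $e^{-c/\varepsilon}$.
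3. We remove the error by comparing flows. In a neighbourhood of size $\delta$ the flow amplifies it by about $e^{C\delta/\varepsilon}$ at most, which is harmless for small $\delta$.

**Remark 1.1.** The neighbourhood on which we obtain the equivalence depends on $\ell$, as for center manifolds. We do not prove $\mathcal C^\infty$-equivalence. The third step fails for errors that are only flat, see Proposition B.2.

Section 2 fixes the classes of systems. Section 3 states and proves the theorems. The technical tools are in the appendices.

## 2. Preliminaries of slow-fast systems

### 2.1. The singular points under study

Suppose that $g(x,z,0)$ is a versal unfolding of a zero of multiplicity $k\geq 2$, so that $m\ge k-1$. By the preparation theorem, and after reversing time if necessary, we may assume $g(x,z,0)=-P$. The variables $y=(x_k,\dots,x_m)$ do not occur in $P$, and we call them *idle*.

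**Definition 2.1.** Let $g(x,z,0)=-P$. The system is

* of *type $(k,0)$* if $f_1(0)\ne0$;
* of *type $(2,1)$*, or *folded*, if $k=2$, $f_1(0)=0$, $\partial_zf_1(0)\ne0$ and $f(0)\ne0$.

For a system of type $(k,\nu)$, we denote by $s$ the sign of $\partial_z^\nu f_1(0)$.

If $k$ is odd, the reflection $z\mapsto-z$, $x_j\mapsto(-1)^{k+1-j}x_j$ changes $s$. For odd $k$ we therefore always take $s=1$.

**Remark 2.1.** For a generic system with $m=2$, the non-hyperbolic points of $S$ are folds, cusps, and folded saddles, nodes or foci [1, 16]. Definition 2.1 covers all of them. Indeed, when $k=2$ the desingularized slow field in the coordinates $(x_2,z)$ is $(2zf_2,-f_1)$. If $f_1(0)=0$, its linear part has trace $-\partial_zf_1(0)$ and determinant $2f_2(0)\,\partial_2f_1(0)$. Generically both are non-zero, and we include this in the terms folded saddle, node and focus.

### 2.2. Weights and principal part

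We use a quasihomogeneous grading, as in [10, 14]. For type $(k,\nu)$ the weights are
$$\operatorname{wt}z=\operatorname{wt}y=1,\qquad \operatorname{wt}x_j=k+1-j\quad(j<k),\qquad \operatorname{wt}\varepsilon=2k-1-\nu .$$
The *order* of a series is the least weight of its monomials. The *degree* of a monomial vector field $h\,\partial_\zeta$ is $\operatorname{wt}h-\operatorname{wt}\zeta$.

A weighted dilation of $(x,z)$ and a constant change of time give $\partial_z^\nu f_1(0)=s$. In the folded case we also translate $x_1$ by a multiple of $\varepsilon$, so that $\partial_\varepsilon g(0)=0$. The Taylor series of $X$ then reads
$$\hat X=F+\sum_{d\ge1}X_d,\qquad F=\varepsilon f^*\cdot\partial_x-P\partial_z,\qquad f^*=(sz^\nu+\gamma\cdot y)\,e_1+v. \tag{2.1}$$
Here $F$ is homogeneous of degree $k-1$, and $X_d$ is a homogeneous slow-fast field of degree $k-1+d$. If $\nu=0$, then $\gamma=0$ and $v=0$. If $\nu=1$, then $\gamma=\partial_yf_1(0)$ and $v=f(0)$. We call $F$ the principal part.

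### 2.3. The principal part is not a normal form

The following systems satisfy the hypotheses of [10, Theorem 2.1].

**Proposition 2.1.** *Let $k\ge3$, $m=k-1$, $n\ge0$ and $F=\varepsilon\partial_1-P\partial_z$. No formal diffeomorphism of $(x,z,\varepsilon)$-space takes $X=F+\varepsilon x_1^nz\,\partial_2$ to a unit multiple of $F$.*

*Proof.* Let $J=J_0+\varepsilon J_1+\cdots$ be a formal first integral of $X$. The coefficients of $\varepsilon^0$ and $\varepsilon^1$ in $XJ=0$ give
$$\partial_zJ_0=0,\qquad \partial_1J_0+x_1^nz\,\partial_2J_0=P\,\partial_zJ_1 .$$
The left side of the second identity has degree less than $k$ in $z$. By uniqueness of division by $P$ it vanishes, so $\partial_1J_0=\partial_2J_0=0$.

The differentials at $0$ of the first integrals of $X$ therefore span a space of dimension at most $k-2$. But $F$ has the $k-1$ independent first integrals $x_2,\dots,x_{k-1},\varepsilon$. ∎

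Geometrically, the slow orbits of $F$ on all sheets of $S$ project to one foliation of $x$-space. For $X$, different sheets give different foliations.

### 2.4. Gevrey systems

A series $h=\sum h_{\alpha jn}x^\alpha z^j\varepsilon^n$ is *Gevrey* if $|h_{\alpha jn}|\le C^{1+|\alpha|+j+n}\,n!$ for some $C$.

A real smooth germ is *Gevrey* if it extends holomorphically in $(x,z)$ to a fixed complex neighbourhood of $0$, on which $|\partial_\varepsilon^nh|\le C^{n+1}n!^2$ for small $\varepsilon\ge0$. Analytic germs are Gevrey. A system is Gevrey if $f$ and $g$ are.

A smooth germ is *exponentially small* if, on one neighbourhood and for one $c>0$, each of its partial derivatives is $O(e^{-c/\varepsilon})$.

We use three standard facts, see [12] for the first and [2] for the others.

* **(G1)** Gevrey germs are closed under sums, products, derivatives, and composition and inversion of maps that preserve $\varepsilon$.
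* **(G2)** The Taylor series of Gevrey germs are exactly the Gevrey series.
* **(G3)** A Gevrey germ with zero Taylor series is exponentially small.

In (G3) the constant $c$ is the same for all derivatives. Indeed, Taylor's formula gives $|\partial_\varepsilon^jh|\le C_j(4C\varepsilon)^nn!$ for every $n$, and one takes $n$ close to $1/(4C\varepsilon)$.

## 3. Classification near a singular point

**Definition 3.1.** A *normal form* of type $(k,\nu)$ is a system of that type given by
$$N_M=\varepsilon V\cdot\partial_x-P\partial_z,\qquad V=sz^\nu e_1+\sum_{0\le i<k,\ i\ne\nu}z^iM_i(x,\varepsilon),\tag{3.1}$$
where the $M_i$ take values in $\mathbb R^m$. An *idle change* is a diffeomorphism germ that replaces $y$ by a function of $(x_2,\dots,x_m,\varepsilon)$ and keeps all other coordinates.

Idle changes preserve $P$, $\partial_z$ and $\partial_1$. Hence they map normal forms to normal forms.

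If $m=k=2$, then $M$ is a single vector $(A,B)$, and $A$ transforms as a function under idle changes. When $\partial_2A(0)\neq0$, exactly one idle change achieves
$$A(0,x_2,\varepsilon)=A(0)+x_2 .\tag{3.2}$$

**Theorem 3.1 (Classification).** *Fix $m$ and a type $(k,\nu)$.*

1. *Every smooth system of this type is formally equivalent to a formal normal form $N_{\hat M}$. Two formal normal forms are formally equivalent if and only if they differ by a formal idle change.*
2. *If $X$ is Gevrey, then $\hat M$ can be taken Gevrey. For every Gevrey germ $M$ with this Taylor series and every $\ell$, the system $X$ is $\mathcal C^\ell$-equivalent to $N_M$.*
3. *Suppose that $m=k-1$, or that $m=k=2$ and $\partial_2A(0)\ne0$. In the second case impose (3.2). Then $(s,\hat M)$ is uniquely determined by $X$. For two such Gevrey systems the following are equivalent:*
   * *(i) they are $\mathcal C^\ell$-equivalent for every $\ell$;*
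   * *(ii) they are formally equivalent;*
   * *(iii) they have the same pair $(s,\hat M)$.*

**Remark 3.1.**

* By (G2), the classes of Gevrey $A_k$-SFS are in bijection with the $(k-1)\times(k-1)$ matrices of Gevrey series in $(x,\varepsilon)$. The principal part is the class $\hat M=0$.
* The normal form that we construct has the same principal part as $X$. In the folded case this gives $\partial_2A(0)=\gamma$. By Remark 2.1, part 3 applies to all folded saddles, nodes and foci, with no condition on resonances.
* No finite jet in $\varepsilon$ determines the class. For example, the $A_k$-SFS $F+\varepsilon^nz\,\partial_1$, $n\ge2$, are pairwise inequivalent. They all have the same layer equation and the same constrained equation.

The next theorem requires neither versality nor transversality.

**Theorem 3.2 (Preparation).** *Let $X$ be a Gevrey system with $f(0)\ne0$ and $g(0,z,0)=cz^k+O(z^{k+1})$, where $c\ne0$ and $k\ge1$. For every $\ell$, it is $\mathcal C^\ell$-equivalent to a Gevrey system*
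$$\varepsilon V\cdot\partial_x+(cz^k+a)\,\partial_z ,$$
*where $V(x,z,\varepsilon)$ and $a(x,z,\varepsilon)$ are polynomials in $z$ of degree less than $k$.*

**Sketch of the proof.** Section 3.1 sets up the conjugacy equation, and Section 3.2 shows that its linearization $T$ is invertible. The inverse of $T$ gives the normal form in Section 3.3, and injectivity of $T$ gives uniqueness in Section 3.4. The proofs are completed in Sections 3.5 and 3.6.

### 3.1. The conjugacy equation

Let $X$ be any formal slow-fast system of the form (2.1). We look for an equivalence from $N_M$ to $X$ given by
$$\Phi^x=x+u+\varepsilon U,\qquad \Phi^z=z+w,\qquad \rho=1+\eta,$$
subject to
$$u=u(x,\varepsilon),\qquad u_j|_{x_1=0}=0\ \ (j\ge k),\qquad U|_{z=0}=0,\qquad w=\sum_{i=0}^{k-1}w_i(x,\varepsilon)z^i. \tag{3.3}$$

The equation contains the product $(I+D_xu)V$, which involves all first derivatives of $u$. We therefore replace $M$ by a new unknown
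$$L=\sum_{0\le i<k,\ i\ne\nu}z^iL_i(x,\varepsilon),$$
defined by
$$(I+D_xu)V=f^*+sz^\nu\partial_1u+L. \tag{3.4}$$
The coefficient of $z^\nu$ on the right is $s(I+D_xu)e_1$. Hence, when $I+D_xu$ is invertible, (3.4) is a bijection between such $L$ and the drifts $V$ in (3.1).

Put $\xi=(u,U,w,\eta,L)$. Then
$$D\Phi\,N_M-\rho\,X\circ\Phi=\varepsilon\mathcal H^x\cdot\partial_x+\mathcal H^z\partial_z,$$
where
$$\begin{aligned}
\mathcal H^x&=f^*+sz^\nu\partial_1u+L-P\,\partial_zU+\varepsilon(D_xU)V-(1+\eta)\,f\circ\Phi,\\
\mathcal H^z&=-P(1+\partial_zw)+\varepsilon(D_xw)V-(1+\eta)\,g\circ\Phi .
\end{aligned}\tag{3.5}$$
We must solve $\mathcal H(\xi,X)=0$. Note that $\mathcal H(0,F)=0$.

Appendix A defines Banach algebras $\mathcal G_1\subset\mathcal G_0$ of Gevrey series, depending on two small parameters $\beta,\tau$. It also defines a Banach space $\mathcal D$ for the coefficients of $X$. Let $\mathcal E$ be the Banach space of those $\xi$ for which
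$$\|\xi\|=\|u\|_1+\|\partial_1u\|_1+\|\partial_zU\|_1+\|w\|_1+\|\eta\|_1+\|L\|_1<\infty .$$
By (3.3), this norm also controls $\|U\|_1$ and $\|\partial_zw\|_1$.

By Lemma A.1, the entries of $D_xu$, $D_xU$ and $D_xw$ lie in $\mathcal G_0$. For small $\xi$, so do those of $V$. In (3.5) the products $(D_xU)V$ and $(D_xw)V$ are multiplied by $\varepsilon$, which maps $\mathcal G_0$ into $\mathcal G_1$. Together with Lemma A.2, this shows that
$$\mathcal H:\mathcal E\times\mathcal D^{m+1}\to\mathcal G_1^{m+1}$$
is analytic near $(0,F)$.

### 3.2. Analysis of the linearized equation

Let $T=D_\xi\mathcal H(0,F)$. Then $T\xi=(p,q)$, with
$$\begin{aligned}
p&=sz^\nu\partial_1u+L-P\,\partial_zU-\eta f^*-w\,\partial_zf^*-(D_xf^*)(u+\varepsilon U)+\varepsilon(D_xU)f^*,\\
q&=(\eta-\partial_zw)P+w\,\partial_zP+\sum_{j<k}(u_j+\varepsilon U_j)z^{j-1}+\varepsilon(D_xw)f^* .
\end{aligned}$$

**Lemma 3.1.** *For suitable $\beta$ and $\tau$, the operator $T:\mathcal E\to\mathcal G_1^{m+1}$ is an isomorphism.*

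*Proof.* Let $T_0$ be obtained from $T$ by deleting all terms with an explicit factor $\varepsilon$ or $x_j$, $j\ge2$. Put
$$P_0=z^k+x_1,\qquad f^0=sz^\nu e_1+v,\qquad u^y=(u_k,\dots,u_m).$$
The equation $T_0\xi=(p,q)$ reads
$$p=sz^\nu\partial_1u+L-P_0\,\partial_zU-\eta f^0-(s\nu w+\gamma\cdot u^y)e_1, \tag{3.6}$$
$$q=(\eta-\partial_zw)P_0+kz^{k-1}w+\sum_{j<k}u_jz^{j-1}. \tag{3.7}$$
We show that it has a unique solution, bounded independently of $\beta$ and $\tau$. For a series $h$, let $h_{[i]}(x,\varepsilon)$ be the coefficient of $z^i$ in its remainder modulo $P_0$. Let $Q$ be the quotient of $q$ by $P_0$.

*The fast component.* We have
$$kz^{k-1}w=kw_0z^{k-1}+k(P_0-x_1)\sum_{j=1}^{k-1}w_jz^{j-1}.$$
Hence (3.7) is equivalent to
$$kw_0=q_{[k-1]},\qquad \eta=Q-\sum_{j=1}^{k-1}(k-j)w_jz^{j-1}, \tag{3.8}$$
$$u_j-kx_1w_j=q_{[j-1]}\qquad(1\le j<k). \tag{3.9}$$

*The slow components.* The expression $L-P_0\partial_zU$ represents, in exactly one way, every vector $h$ with $h_{[\nu]}=0$. So (3.6) determines $L$ and $U$ as soon as its $[\nu]$-part holds. By (3.8), in both cases of Definition 2.1 this part is
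$$\partial_1u+(k-1-\nu)\,w_1e_1=R,\qquad R=s\,(p+Qf^0)_{[\nu]} . \tag{3.10}$$

*Solution of (3.9) and (3.10).* For $j\ge k$, condition (3.3) gives $u_j=\int_0^{x_1}R_j\,dx_1$. For $2\le j<k$ we obtain
$$u_j=q_{[j-1]}\big|_{x_1=0}+\int_0^{x_1}R_j\,dx_1,\qquad w_j=\frac{u_j-q_{[j-1]}}{kx_1}.$$
For $j=1$ we obtain $u_1=q_{[0]}+kx_1w_1$ and
$$Kw_1=R_1-\partial_1q_{[0]},\qquad K=kx_1\partial_1+2k-1-\nu .$$
The operator $K$ is diagonal on monomials, with eigenvalues at least $1$. Moreover,
$$K^{-1}\partial_1x_1^{n}=\frac{n}{kn+k-1-\nu}\,x_1^{n-1}\qquad(n\geq1),$$
and the fraction is at most $1$. By Lemma A.1(3), $w_1$ is bounded in terms of $(p,q)$. Equation (3.10) then bounds $\partial_1u$.

All other operations used are covered by parts 1, 3 and 4 of Lemma A.1. Hence $\|T_0^{-1}\|\le C$, with $C$ independent of $\beta$ and $\tau$.

*The deleted terms.* By Lemma A.1(2), $\|T-T_0\|\le C'(\beta+\tau/\beta)$, with $C'$ also independent of $\beta$ and $\tau$. Choose $\beta$ small and then $\tau$ small. ∎

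We keep these values of $\beta$ and $\tau$ from now on.

### 3.3. Existence of the normal form

We say that $\xi$ is *homogeneous of degree $d$* if

* the field $(u+\varepsilon U)\cdot\partial_x+w\,\partial_z$ has degree $d$;
* the series $\eta$ has weight $d$;
* the field $\varepsilon L\cdot\partial_x$ has degree $d+k-1$.

In that case $\varepsilon p\cdot\partial_x+q\,\partial_z$ has degree $d+k-1$, so $T$ is graded. Homogeneous components are polynomials, and the projections onto them are bounded. By Lemma 3.1, $T$ is therefore bijective in each degree.

**Proposition 3.1.** *Let $X$ be a formal slow-fast system of the form (2.1). Then $\mathcal H(\xi,X)=0$ has a unique solution $\xi=\sum_{d\ge1}\xi_d$ with $\xi_d$ homogeneous of degree $d$. The term $\xi_d$ depends only on $F,X_1,\dots,X_d$. If $X$ is Gevrey, then so are $\xi$ and $M$.*

*Proof.* The homogeneous parts of the equation have the form
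$$T\xi_d=\text{a polynomial expression in }\xi_1,\dots,\xi_{d-1},\,X_1,\dots,X_d\text{ and their derivatives}. \tag{3.11}$$
This proves the formal statements.

Now let $X$ be Gevrey, and put $X^r=F+\sum_{d\geq 1} r^dX_d$. A monomial $x^\alpha z^j\varepsilon^n$ in the coefficients of $X_d$ satisfies $d\ge|\alpha|+j+n-k$. Hence $r\mapsto X^r$ is analytic near $r=0$, with values in $\mathcal D^{m+1}$.

By Lemma 3.1 and the implicit function theorem, there is an analytic curve $\xi(r)\in\mathcal E$ with $\xi(0)=0$ and $\mathcal H(\xi(r),X^r)=0$. Its Taylor coefficients satisfy (3.11). Thus $\xi(r)=\sum r^d\xi_d$.

Fix a small $r>0$. The components of $\xi(r)$, and the drift obtained from it by (3.4), lie in $\mathcal G_0$ and so are Gevrey. The components of $\xi$ and $V$ differ from these by constant factors and a weighted dilation of the variables. They are Gevrey too. ∎

### 3.4. Uniqueness of the normal form

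Here we allow arbitrary formal equivalences, without the restrictions (3.3).

**Proposition 3.2.** *Let $N,\tilde N$ be formally equivalent formal normal forms of type $(k,\nu)$. Then they have the same sign $s$ and differ by a formal idle change.*

*Proof.* Let $D\Phi\,N=\rho\,\tilde N\circ\Phi$.

*Step 1: the leading part of $\Phi$.* At $\varepsilon=0$, the slow components of the equation give $P\,\partial_z\Phi^x=0$. So $\Phi|_{\varepsilon=0}=(\varphi(x),Z(x,z))$, with $c=\partial_zZ(0)\ne0$. The fast component gives
$$P\,\partial_zZ=\rho\,\Big(Z^k+\sum_{j<k}\varphi_j(x)Z^{j-1}\Big). \tag{3.12}$$
Every variable has weight at least $1$, so the substitution $z\mapsto Z$ and its inverse preserve the order of a series. The bracket in (3.12) thus has order $k$ in the variables $(x,Z)$. It follows that $\varphi_j$ has order at least $k+1-j$ for $j<k$.

Let $cz+\lambda\cdot y$ be the part of weight $1$ of $Z$, and compare powers of $z$ in the part of weight $k$ of (3.12).

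* The power $z^k$ gives $\rho(0)=c^{1-k}$.
* The power $z^{k-1}$ gives $\lambda=0$.
* The remaining powers show that the leading part of $\varphi_j$ is $c^{k+1-j}x_j$ for $j<k$.

We have $\operatorname{wt}\varepsilon\ge k$, with equality only in the folded case. Hence $\Phi$ respects the weights, and its leading part is
$$x_1\mapsto c^kx_1+\mu\varepsilon,\qquad x_j\mapsto c^{k+1-j}x_j\ \ (1<j<k),\qquad y\mapsto\Lambda y,\qquad z\mapsto cz .$$
Here $\mu=0$ if $\nu=0$. The matrix $\Lambda$ is invertible because $D\varphi(0)$ is invertible and block triangular.

This linear map is an equivalence between the two principal parts. Its fast component forces $\mu=0$ in the folded case as well. The coefficient of $z^\nu$ in its $x_1$-component gives
$$c^{2k-1-\nu}s=\tilde s .$$
If $k$ is even, then $\rho(0)>0$ gives $c>0$. If $k$ is odd, then $\nu=0$ and $s=\tilde s=1$. In both cases $c=1$ and $s=\tilde s$.

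Apply the idle change $y\mapsto\Lambda^{-1}y$ to $\tilde N$. Now both systems have the same principal part $F$, the map $\Phi-\mathrm{id}$ has positive degree, and $\rho(0)=1$.

*Step 2: induction on the degree.* Suppose that
$$\Phi=\mathrm{id}+Y+\cdots,\qquad \rho=1+\eta+\cdots,$$
where $Y$ has degree $d\ge1$, $\eta$ has weight $d$, and the dots are higher terms. We make two modifications that keep this form.

First, divide $Y^z=\sigma P+w$ with $\deg_zw<k$. The field $\sigma N$ has degree at least $d$, so its formal time-one map is defined. Since $[\sigma N,N]=-(N\sigma)N$, this map is an equivalence of $N$ with itself. Replace $\Phi$ by $\Phi\circ\exp(\sigma N)$. This changes $Y$ into $Y+\sigma F$, whose fast component is $w$.

Second, compose $\Phi$ on the left with the idle change $y\mapsto y-Y^y|_{x_1=z=0}$, and replace $\tilde N$ by its image.

As in Step 1, $Y^x|_{\varepsilon=0}$ does not depend on $z$. After the two modifications we can therefore write $Y=(u+\varepsilon U)\cdot\partial_x+w\,\partial_z$, with (3.3) satisfied.

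The equivalence equation shows that $N$ and $\tilde N$ agree in degrees below $d+k-1$. In degree $d+k-1$ it reads
$$[F,Y]-\eta F+\varepsilon W\cdot\partial_x=0,$$
where $\varepsilon W\cdot\partial_x$ is the part of $N-\tilde N$ of that degree. This is the equation $T\xi=0$ for $\xi=(u,U,w,\eta,L)$, with
$$L=W+(D_xu)(f^*-sz^\nu e_1).$$
This $L$ has degree less than $k$ in $z$ and no $z^\nu$ term, so $\xi\in\mathcal E$. By Lemma 3.1, $Y=0$ and $\eta=0$, and the induction continues with $d+1$.

The idle change used at stage $d$ differs from the identity in degree $d$. The composition of these changes thus converges formally, and it takes $\tilde N$ to $N$. ∎

### 3.5. Proof of Theorem 3.1

*Part 1* follows from Propositions 3.1 and 3.2.

*Part 2.* By Proposition 3.1, the series $u,U,w,\eta$ and $\hat M$ are Gevrey. Realize them by Gevrey germs, using (G2). Then $\Phi$ is a diffeomorphism germ, and
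$$D\Phi\,N_M-\rho\,X\circ\Phi=\varepsilon E^x\cdot\partial_x+E^z\partial_z ,$$
where $E^x$ and $E^z$ are Gevrey with zero Taylor series. By (G3) they are exponentially small.

Therefore $\Phi_*N_M$ and $(\rho\circ\Phi^{-1})X$ are slow-fast systems whose coefficients differ by exponentially small germs. Their drift does not vanish at $0$. By Proposition B.1, they are $\mathcal C^\ell$-equivalent for every $\ell$.

*Part 3.* If $m=k-1$, there are no idle variables. In the other case, the idle change that gives (3.2) is $x_2\mapsto A(0,x_2,\varepsilon)-A(0)$. By (G1) it keeps a Gevrey normal form Gevrey, and no other idle change gives (3.2).

Part 1 now yields the uniqueness of $(s,\hat M)$ and (ii) ⇔ (iii). Part 2 yields (iii) ⇒ (i), since both systems are equivalent to the same $N_M$.

It remains to prove (i) ⇒ (iii). Let $(\Phi,\rho)$ be a $\mathcal C^\ell$-equivalence between the two normal forms $N$ and $\tilde N$, with $\ell\ge2k$. As before, $\Phi^x|_{\varepsilon=0}$ does not depend on $z$. Replace $\Phi$ and $\rho$ by their Taylor polynomials of order $\ell$, and put
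$$X'=\rho\,(D\Phi)^{-1}\,\tilde N\circ\Phi .$$
This is a formal slow-fast system, formally equivalent to $\tilde N$. It has the same $(\ell-1)$-jet as $N$, so it agrees with $N$ in degrees below $\ell-k$.

Applied to $N$, Proposition 3.1 returns $N$ itself. Applied to $X'$, it therefore returns a normal form $N'$ that agrees with $N$ in degrees below $\ell-k$. By Proposition 3.2, $s=\tilde s$ and $N'=\kappa_*\tilde N$ for some idle change $\kappa$.

If $m=k-1$, then $\kappa$ is the identity. In the other case $\tilde N$ satisfies (3.2), and $N'$ satisfies it up to an order that tends to infinity with $\ell$. So $\kappa$ is the identity up to such an order. Letting $\ell\to\infty$, we find that $N$ and $\tilde N$ have the same Taylor series. ∎

### 3.6. Proof of Theorem 3.2

Take $\Phi=(x+\varepsilon U,z,\varepsilon)$ with $U|_{z=0}=0$, and $\rho=1+\eta$. The conjugacy equation is
$$V+(cz^k+a)\,\partial_zU+\varepsilon(D_xU)V=(1+\eta)\,f\circ\Phi,\qquad cz^k+a=(1+\eta)\,g\circ\Phi .$$
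We regard $V,\partial_zU,a,\eta$ as unknowns with components in $\mathcal G_1$. As in Section 3.1, the equation is analytic in these unknowns and in $(f,g)\in\mathcal D^{m+1}$.

For $(f,g)=(0,cz^k)$ it has the zero solution. Its linearization there is
$$(V,U,a,\eta)\mapsto(V+cz^k\partial_zU,\ a-cz^k\eta).$$
This is an isomorphism, as one sees by splitting a series at the power $z^k$.

Let $\delta_r(x,z,\varepsilon)=(r^{k+1}x,\,rz,\,r^{2k+1}\varepsilon)$. The field $r^{1-k}\delta_r^*X$ has coefficients $r\,f\circ\delta_r$ and $r^{-k}g\circ\delta_r$. Their Taylor series tend to $(0,cz^k)$ in $\mathcal D^{m+1}$ as $r\to0$.

For small $r>0$ the implicit function theorem thus gives a solution in Gevrey series, with $1+\eta(0)>0$. Undoing the dilation preserves the polynomial form. We conclude with (G2), (G3) and Proposition B.1, as in part 2 above. ∎

## Appendix A. Banach algebras of Gevrey series

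The norms below are a coefficientwise variant of the Nagumo norms used in [5]. Fix $\beta,\tau\in(0,1/4]$. For $h=\sum h_{\alpha jn}x^\alpha z^j\varepsilon^n$ and $\iota\in\{0,1\}$, put
$$\|h\|_\iota=\sum|h_{\alpha jn}|\;4^{-\alpha_1}\,\beta^{|\alpha|-\alpha_1}\,\tau^n\,\theta^{\,\iota-n},\qquad \theta=1+|\alpha|+n .$$
Let $\mathcal G_\iota$ be the space of series of finite norm. For vectors we add the norms of the components.

**Lemma A.1.**

1. *Both spaces are Banach algebras, $\|h\|_0\le\|h\|_1$, and their elements are Gevrey.*
2. *We have $\|\varepsilon h\|_1\le\tau\|h\|_0$ and $\|\partial_jh\|_0\le(e/\beta)\|h\|_1$. Moreover, $\|x_1\|_1=1/2$ and $\|x_j\|_1=2\beta$ for $j\ge2$.*
3. *Restriction to $x_1=0$, integration from $x_1=0$, and the map $h\mapsto(h-h|_{x_1=0})/x_1$ have norm at most $4e$ on $\mathcal G_1$.*
4. *Every $h\in\mathcal G_1$ can be written uniquely as $Q\,(z^k+x_1)+R$, with $Q,R\in\mathcal G_1$ and $\deg_zR<k$. Here $\|Q\|_1\le2\|h\|_1$ and $\|R\|_1\le4\|h\|_1$.*

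*Proof.* For the norm inequalities in 1–3 it suffices to consider monomials.

1. The product of two monomials has $\theta''=\theta+\theta'-1$. Since $\max(\theta,\theta')\le\theta''\le\theta\theta'$, both weights are submultiplicative. The Gevrey bound follows from $\theta^n\le n!\,e^\theta$.

2. Multiplication by $\varepsilon$ gives the factor $\tau(\theta+1)^{-n}\le\tau\theta^{-n}$. If $\alpha_j\ge1$, then $\theta-1>n$, so $(\theta-1)^{-n}\le e\,\theta^{-n}$. Together with $\alpha_j\le\theta$, this bounds $\partial_j$. The last two identities follow from the definition.

3. By the same inequality, lowering $\alpha_1$ by one multiplies the weight by at most $4e$. Raising it by one multiplies the weight by at most $1/2$. Restriction only deletes monomials.

4. Let $\mathcal S$ delete the terms of degree less than $k$ in $z$ and divide the rest by $z^k$. The quotient is characterized by $Q+x_1\mathcal SQ=\mathcal Sh$. The operator $x_1\mathcal S$ has norm at most $1/2$, which gives existence, uniqueness and the bounds. ∎

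Let $\mathcal D$ be the Banach space of series with $\sum|h_{\alpha jn}|\,2^{|\alpha|+j}/n!<\infty$.

**Lemma A.2.** *The map $(h,\Phi)\mapsto h(\Phi^x,\Phi^z,\varepsilon)$ is analytic with values in $\mathcal G_1$, for $h\in\mathcal D$ and for $\Phi^x,\Phi^z$ with components of $\mathcal G_1$-norm less than $2$. The identity lies in this domain.*

*Proof.* We have $\|\varepsilon^n\|_1=\tau^n(1+n)^{1-n}\le1/n!$. By Lemma A.1(1), the series $\sum h_{\alpha jn}(\Phi^x)^\alpha(\Phi^z)^j\varepsilon^n$ converges absolutely and is bounded by the norm of $h$. This also holds for complex coefficients, so the map is analytic. Finally, $\|x_j\|_1\le 1/2$ and $\|z\|_1=1$. ∎

## Appendix B. Exponentially small and flat perturbations

**Proposition B.1.** *Let $X,\tilde X$ be smooth slow-fast systems with $f(0)\ne0$. If $\tilde f-f$ and $\tilde g-g$ are exponentially small, then $X$ and $\tilde X$ are $\mathcal C^\ell$-equivalent for every $\ell$.*

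*Proof.* Relabel the slow variables so that $f_1(0)\ne0$. Put $t=x_1$ and $p=(x_2,\dots,x_m,z)$. For $\varepsilon>0$, the orbits of $X$ are the graphs of the solutions of
$$\varepsilon\frac{dp}{dt}=H(t,p,\varepsilon),\qquad H=\frac{(\varepsilon f_2,\dots,\varepsilon f_m,\,g)}{f_1}.$$
Define $\tilde H$ in the same way, and multiply both by a common cut-off function equal to $1$ near the origin. All derivatives of $\tilde H-H$ are $O(e^{-c/\varepsilon})$.

Let $\phi_{t,t'}$ and $\tilde\phi_{t,t'}$ be the evolution maps from time $t'$ to time $t$. Apply Gronwall's inequality to the successive variational equations. It bounds the derivatives of these maps in $(t,t',p,\varepsilon)$, of orders $1$ to $n$, by
$$C_n\,\varepsilon^{-C_n}e^{C_n|t-t'|/\varepsilon}.$$

Put $\Psi(t,p,\varepsilon)=\tilde\phi_{t,0}\big(\phi_{0,t}(p)\big)$. Differentiating $\tilde\phi_{t,\sigma}\circ\phi_{\sigma,t}$ with respect to $\sigma$ gives
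$$\Psi-p=\frac1\varepsilon\int_0^t\Big[D\tilde\phi_{t,\sigma}\cdot(\tilde H-H)(\sigma,\cdot\,,\varepsilon)\Big]\big(\phi_{\sigma,t}(p)\big)\,d\sigma .$$
Hence the derivatives of $\Psi-p$ up to order $\ell$ are bounded by
$$C\varepsilon^{-C}e^{(C|t|-c)/\varepsilon},$$
with $C$ depending on $\ell$. On $|t|<c/(2C)$, the map $\Psi-p$ therefore extends by zero to $\varepsilon=0$ as a $\mathcal C^\ell$ map.

So $\Phi=(t,\Psi,\varepsilon)$ is a $\mathcal C^\ell$ diffeomorphism germ that sends solutions of the first equation to solutions of the second. It satisfies (1.1) with $\rho=f_1/(\tilde f_1\circ\Phi)$. ∎

The last result shows that formal equivalence does not imply $\mathcal C^1$-equivalence for systems that are merely smooth. In particular, the flat remainder produced by Borel's lemma cannot be removed in general.

**Proposition B.2.** *Let $m=2$, $F=\varepsilon\partial_1-(z^2+x_1)\partial_z$ and $\omega(\varepsilon)=e^{-1/\sqrt\varepsilon}$. Then $X=F+\varepsilon\,\omega(\varepsilon)\,z\,\partial_2$ is not $\mathcal C^1$-equivalent to $F$.*

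*Proof.* Suppose that $\Phi$ is an equivalence from $X$ to $F$. Its $x_2$-component $J$ is a $\mathcal C^1$ first integral of $X$. At $\varepsilon=0$, the map $\Phi$ preserves $S$ and the $z$-direction, and hence the fold line $\{x_1=z=0\}$. It follows that $\partial_2J(0)\ne0$.

Fix a small $\delta>0$. Let $z_1,z_2$ solve $\varepsilon\,dz/dt=-(z^2+t)$ on $[-4\delta,-\delta]$, with $z_i(t_i)=0$, where $t_1=-3\delta$ and $t_2=-2\delta$. Both solutions stay in $|z|\le2\sqrt\delta$. By Tikhonov's theorem, applied forwards and backwards from $t_i$,
$$z_i(t)\to\operatorname{sign}(t-t_i)\sqrt{-t}\qquad(\varepsilon\to0).$$

The difference $\Delta=z_1-z_2$ satisfies $\varepsilon\,d\Delta/dt=-(z_1+z_2)\Delta$. The integral of $z_1+z_2$ has a positive limit on $[-2\delta,-\delta]$ and a negative limit on $[-4\delta,-3\delta]$. Hence $\Delta=O(e^{-c/\varepsilon})$ at both ends of the interval. On the other hand, $\int_{-4\delta}^{-\delta}\Delta\,dt$ has a positive limit.

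Consider the two corresponding orbits of $X$ that start at $x_1=-4\delta$, $x_2=0$. Their initial points are exponentially close, so their values of $J$ differ by $O(e^{-c/\varepsilon})$.

At $x_1=-\delta$, their $z$-coordinates are exponentially close, while their $x_2$-coordinates differ by $\omega(\varepsilon)\int\Delta\,dt$. Since $\partial_2J(0)\neq 0$, their values of $J$ differ by at least a positive multiple of $\omega(\varepsilon)$. This is a contradiction for small $\varepsilon$. ∎
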